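\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bsA}{{\boldsymbol{A}}}
\newcommand{\bsB}{{\boldsymbol{B}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\bsI}{{\boldsymbol{I}}}
\newcommand{\bsK}{{\boldsymbol{K}}}
\newcommand{\bsN}{{\boldsymbol{N}}}
\newcommand{\bsQ}{{\boldsymbol{Q}}}
\newcommand{\bsR}{{\boldsymbol{R}}}
\newcommand{\bsS}{{\boldsymbol{S}}}
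\newcommand{\bsT}{{\boldsymbol{T}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of a Trace Formula]{A Short Proof of the Trace Formula
for a $(1+1)$-Dimensional non-Fredholm Model Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(t)=-i(d/dx)+\theta(t)\Phi$ be a path of operators in
$L^2(\bbR)\otimes\bbC^m$ from $A_-=-i(d/dx)$ to $A_+=A_-+\Phi$. Put
$\bsD_\bsA^{}=(d/dt)+\bsA$, $\bsH_1=\bsD_\bsA^*\bsD_\bsA^{}$,
$\bsH_2=\bsD_\bsA^{}\bsD_\bsA^*$, and $g_z(\nu)=\nu(\nu^2-z)^{-1/2}$.
Carey, Gesztesy, Grosse, Levitina, Potapov, Sukochev, and Zanin proved that
for $z\in\bbC\backslash[0,\infty)$,
\begin{align*}
\tr\big((\bsH_2-z)^{-1}-(\bsH_1-z)^{-1}\big)
&=\frac{1}{2z}\tr\big(g_z(A_+)-g_z(A_-)\big)\\
&=\frac{1}{2\pi z}\int_\bbR\tr_{\bbC^m}(\Phi(x))\,dx.
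\end{align*}
We give a short, self-contained proof of this result under the original
hypotheses, including both trace class assertions. It uses neither an
approximation scheme nor an earlier trace formula. Gauge invariance makes
$\bsD_\bsA^{}+w$ unitarily equivalent to $\bsD_\bsA^{}$ for all $w\in\bbC$,
and one differentiation in $w$ then shows that $z$ times the left-hand side
is an affine function of $z$. Its limit as $z\to-\infty$ determines it. The
two spectral shift functions and the Witten index are obtained as
consequences.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction and Review}\label{s1}

For a suitable path $\{A(t)\}_{t\in\bbR}$ of self-adjoint operators with
discrete spectra and invertible endpoints, the Fredholm index of
$(d/dt)+A(t)$ equals the spectral flow of the path \cite{APS76},
\cite{RS95}. In the presence of essential spectrum neither quantity need
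exist, and an identity between two traces takes the place of this statement.
The identity is due to Callias \cite{Ca78} for paths of matrices, to
Pushnitski \cite{Pu08} for trace class perturbations, and to Gesztesy,
Latushkin, Makarov, Sukochev, and Tomilov \cite{GLMST11} for relatively trace
class perturbations. None of these results covers the perturbation of
$-i(d/dx)$ by a potential. That case is the subject of the main theorem of
Carey, Gesztesy, Grosse, Levitina, Potapov, Sukochev, and Zanin
\cite{CGGLPSZ16}, of which we give an elementary proof.

\subsection{The Model Operator.}
Fix $m\in\bbN$, a self-adjoint $m\times m$ matrix-valued function $\Phi$ on
$\bbR$, and a real function $\theta$ passing from $0$ at $-\infty$ to $1$ at
$+\infty$; the precise conditions are listed in Hypothesis \ref{h}. In
$L^2(\bbR)\otimes\bbC^m$ consider
\begin{equation}
A_-=-i\frac{d}{dx},\quad A_+=A_-+\Phi,\quad
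\dom(A_\pm)=W^{1,2}(\bbR)\otimes\bbC^m.
\end{equation}
The path $A(t)=A_-+\theta(t)\Phi$ gives rise to the operator
\begin{equation}
\bsD_\bsA^{}=\partial_t-i\partial_x+\theta(t)\Phi(x),\quad
\dom(\bsD_\bsA^{})=W^{1,2}(\bbR^2)\otimes\bbC^m,
\end{equation}
in $L^2(\bbR^2)\otimes\bbC^m$, and to the nonnegative self-adjoint operators
\begin{equation}
\bsH_1=\bsD_\bsA^*\bsD_\bsA^{},\quad \bsH_2=\bsD_\bsA^{}\bsD_\bsA^*.
\end{equation}
Throughout we abbreviate
\begin{equation}
c=\frac{1}{2\pi}\int_\bbR\tr_{\bbC^m}(\Phi(x))\,dx,\qquad
g_z(\nu)=\nu(\nu^2-z)^{-1/2},\quad \nu\in\bbR,\;
z\in\bbC\backslash[0,\infty).
\end{equation}

\subsection{The Principal Trace Formula.}
The following is the main theorem of \cite{CGGLPSZ16} (Theorems 1.4 and 5.3
there), together with the value of the trace found in
\cite[Sect.~6]{CGGLPSZ16}.

\begin{theorem}\label{main1}
Assume Hypothesis \ref{h}. For every $z\in\bbC\backslash[0,\infty)$,
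\begin{align}
&[g_z(A_+)-g_z(A_-)]\in\cB_1\big(L^2(\bbR)\otimes\bbC^m\big),
\label{inclR}\\
&\big[(\bsH_2-z)^{-1}-(\bsH_1-z)^{-1}\big]
\in\cB_1\big(L^2(\bbR^2)\otimes\bbC^m\big),\label{inclL}\\
&\tr\big((\bsH_2-z)^{-1}-(\bsH_1-z)^{-1}\big)
=\frac{1}{2z}\tr\big(g_z(A_+)-g_z(A_-)\big)=\frac{c}{z}.\label{PTF}
\end{align}
\end{theorem}

\subsection{The Spectral Shift Functions.}
We also recover \cite[Theorem~1.5]{CGGLPSZ16}. The normalization of the
spectral shift functions is that of \cite{CGGLPSZ16} and is recalled in
Section \ref{s5}.

\begin{theorem}\label{main2}
Under Hypothesis \ref{h},
\begin{equation}
\xi(\lambda;\bsH_2,\bsH_1)=\xi(\nu;A_+,A_-)=c\,
\text{ for a.e.~$\lambda>0$ and a.e.~$\nu\in\bbR$.}
\end{equation}
\end{theorem}

\subsection{Earlier Proofs and the Present One.}
In \cite{CGGLPSZ16} the perturbation is compressed by spectral projections of
$A_-$, Pushnitski's theorem is applied to the compressed path, and the
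operators on both sides are shown to converge in trace norm. The value $c$
requires a separate analysis of the integral kernel of
$\arctan(A_+)-\arctan(A_-)$ and a further approximation of $\Phi$. Reduction
to Pushnitski's theorem also underlies the treatment of the scalar case in
\cite{CGLPSZ16}, of relatively Hilbert--Schmidt perturbations in
\cite{CGLS16}, and of higher Schatten classes in \cite{CLPS21}. Recently,
F\"urst and Kevo \cite{FK26} proved a heat semigroup version independently of
\cite{Pu08}, by means of mollification, spectral truncation, and the
construction of integral kernels. The last three papers concern much more
general paths than ours.

Here each trace in \eqref{PTF} is evaluated directly, by exploiting a
symmetry of the model. For $w=\alpha+i\beta$ with $\alpha,\beta\in\bbR$,
\begin{equation}\label{gauge}
e^{-i\alpha x}A_\pm e^{i\alpha x}=A_\pm+\alpha,\qquad
e^{-i(\alpha x+\beta t)}\bsD_\bsA^{}e^{i(\alpha x+\beta t)}=\bsD_\bsA^{}+w.
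\end{equation}
The main step is Lemma \ref{key}. It writes the second $\lambda$-derivative
of the regularized index
\[
\lambda\tr\big((\bsH_1+\lambda)^{-1}-(\bsH_2+\lambda)^{-1}\big)
\]
as the $w$-derivative of a unitary invariant of $\bsD_\bsA^{}+w$, which
vanishes by \eqref{gauge}. It then suffices to let $\lambda\to\infty$, where
only the free resolvent matters. Every trace norm estimate we need comes from
a product of two Hilbert--Schmidt operators.

Several ingredients are borrowed, although we prove them again. The
factorization in Lemma \ref{basic} is that of
\cite[Proposition~4.2]{CGGLPSZ16}. Splitting off $\Phi g_z'(A_-)$ by means of
a resolvent integral, as in Section \ref{s3}, is the idea of
\cite[Proposition~3.3]{CGGLPSZ16}; what we add is that the remainder has trace
zero, which makes the kernel computation unnecessary. (For $m=1$, the
resolvent difference of $A_\pm$ is shown to have trace zero in
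\cite[Sect.~3]{CGLPSZ16}.) The first relation in \eqref{gauge} is used in
\cite[Proposition~5.2]{CGGLPSZ16} to show that $\xi(\,\cdot\,;A_+,A_-)$ is
constant, and Section \ref{s5} follows that argument. The plan of first
showing that a regularized index is constant goes back to the work of Boll\'e,
Gesztesy, Grosse, Schweiger, and Simon \cite{BGGSS87} on planar magnetic
fields, where the tools are scaling and topological invariance (cf.\
\cite{GS88}). The closest relative of Lemma \ref{key} known to us is the
Helton--Howe and Carey--Pincus trace formula; see Remark \ref{rCP}.

\subsection{Notation.}
We write $\cB_1$ for the trace class, $\|\cdot\|_{\cB_1}$ for its norm, and
$\|\cdot\|$ for the operator norm. Boldface letters denote operators in
$L^2(\bbR^2)\otimes\bbC^m$. Scalars and functions are identified with the
corresponding multiplication operators, and square roots are principal. For a
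matrix-valued function $V$ we put $\|V\|_1=\int\tr_{\bbC^m}(|V(y)|)\,dy$. The
factor $\bbC^m$ is usually omitted from function spaces.

\section{Preliminaries}\label{s2}

Our assumptions are those of \cite[Hypothesis~2.1]{CGGLPSZ16}, except that
$\theta$ need not be positive. Derivatives are understood in the sense of
distributions.

\begin{hypothesis}\label{h}
$(i)$ The $m\times m$ matrix $\Phi(x)$ is self-adjoint for all $x\in\bbR$, and
the entries of $\Phi$ and $\Phi'$ belong to $L^1(\bbR)\cap L^\infty(\bbR)$.\\
$(ii)$ The function $\theta\colon\bbR\to\bbR$ satisfies
$\theta'\in L^1(\bbR)\cap L^\infty(\bbR)$, $\theta(-\infty)=0$, and
$\theta(+\infty)=1$.
\end{hypothesis}

In particular, $\Phi$ and $\theta$ are bounded Lipschitz functions,
$\int_\bbR\Phi'\,dx=0$, and $\int_\bbR\theta'\,dt=1$.

\subsection{The Setup.}\label{ss2.1}
Put $\bsB=\theta(t)\Phi(x)$, $\bsB'=\theta'(t)\Phi(x)$, and
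$\bsH_0=-\partial_t^2-\partial_x^2$ with domain $W^{2,2}(\bbR^2)$. The
operators $\pm\partial_t-i\partial_x$ have symbols of modulus $|p|$,
$p\in\bbR^2$, so on $W^{1,2}(\bbR^2)$ they are closed and adjoint to one
another. Thus $\bsD_\bsA^{}$ is closed and
$\bsD_\bsA^*=-\partial_t-i\partial_x+\bsB$ on the same domain. Since $\bsB$
preserves $W^{1,2}(\bbR^2)$, for $f\in W^{1,2}(\bbR^2)$ one has
\[
(\pm\partial_t-i\partial_x+\bsB)f\in W^{1,2}
\iff(\pm\partial_t-i\partial_x)f\in W^{1,2}\iff f\in W^{2,2}.
\]
Hence $\dom(\bsH_j)=W^{2,2}(\bbR^2)$, and the product rule gives
\begin{equation}\label{Hj}
\bsH_j=\bsH_0-2i\bsB\partial_x-i\theta\Phi'+\bsB^2+(-1)^j\bsB',\quad j=1,2.
\end{equation}

\subsection{The Trace Class Criterion.}
The following standard fact (cf.\ \cite[Ch.~4]{Si05}) is used for $n=1,2$.
Here $P=-i\nabla$ in $L^2(\bbR^n)\otimes\bbC^m$.

\begin{lemma}\label{HS}
Let $f,h\in L^2(\bbR^n)\cap L^\infty(\bbR^n)$, and let $V$ be a bounded,
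integrable, $m\times m$ matrix-valued function on $\bbR^n$. Then
$f(P)Vh(P)\in\cB_1$ and
\begin{align}
\|f(P)Vh(P)\|_{\cB_1}&\leq(2\pi)^{-n}\|f\|_2\|h\|_2\|V\|_1,\\
\tr(f(P)Vh(P))&=(2\pi)^{-n}\int_{\bbR^n}f(p)h(p)\,dp
\int_{\bbR^n}\tr_{\bbC^m}(V(y))\,dy.
\end{align}
\end{lemma}
\begin{proof}
By the polar decomposition, $V=V_1V_2$ with
$\tr_{\bbC^m}(V_k^*V_k)=\tr_{\bbC^m}(|V|)$, $k=1,2$. Let
$\check f(y)=(2\pi)^{-n}\int e^{ip\cdot y}f(p)\,dp$. The operators $f(P)V_1$
and $V_2h(P)$ have the square integrable kernels
$K_1(y,y')=\check f(y-y')V_1(y')$ and $K_2(y',y)=V_2(y')\check h(y'-y)$. Their
product therefore has trace norm at most $\|K_1\|_2\|K_2\|_2$ and trace
$\iint\tr_{\bbC^m}(K_1(y,y')K_2(y',y))\,dy\,dy'$. Both formulas now follow
from Plancherel's theorem.
\end{proof}

\section{The Right-Hand Side: The Pair $(A_+,A_-)$}\label{s3}

For $\zeta\in\bbC\backslash\bbR$ introduce
\begin{equation}
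R_\pm(\zeta)=(A_\pm-\zeta)^{-1},\qquad
E(\zeta)=R_+(\zeta)-R_-(\zeta)+\Phi R_-(\zeta)^2.
\end{equation}

\begin{lemma}\label{lE}
Assume Hypothesis \ref{h}\,$(i)$. Then $E(\cdot)$ is an analytic
$\cB_1$-valued function on $\bbC\backslash\bbR$, and for some constant $C$,
\begin{equation}\label{Ebound}
\|E(\zeta)\|_{\cB_1}\leq C\big(1+|\Im(\zeta)|^{-1}\big)|\Im(\zeta)|^{-2},
\qquad \tr(E(\zeta))=0.
\end{equation}
\end{lemma}
\begin{proof}
On $W^{1,2}(\bbR)$ one has $(A_+-\zeta)\Phi-\Phi(A_--\zeta)=V$, where
$V=\Phi^2-i\Phi'$ is bounded and integrable. Together with the resolvent
identity $R_+=(I-R_+\Phi)R_-$, this yields
\begin{equation}
E=(\Phi R_--R_+\Phi)R_-=R_+VR_-^2=(I-R_+\Phi)\,[R_-VR_-]\,R_-.
\end{equation}
By Lemma \ref{HS}, $\|R_-VR_-\|_{\cB_1}\leq\|V\|_1/(2|\Im(\zeta)|)$, and the
estimate in \eqref{Ebound} follows. Moreover, $R_-VR_-$ is the fixed trace
class operator $R_-(i)VR_-(i)$ multiplied on both sides by
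$I+(\zeta-i)R_-(\zeta)$, so $E(\cdot)$ is analytic in trace norm.

By \eqref{gauge}, $E(\zeta-\alpha)=e^{-i\alpha x}E(\zeta)e^{i\alpha x}$ for
$\alpha\in\bbR$. The analytic function $\tr(E(\cdot))$ is thus constant on
horizontal lines, and hence on each half-plane. As it tends to zero for
$|\Im(\zeta)|\to\infty$, it vanishes.
\end{proof}

\begin{proposition}\label{pR}
Assume Hypothesis \ref{h}\,$(i)$. For $z\in\bbC\backslash[0,\infty)$ the
operator $g_z(A_+)-g_z(A_-)$ is trace class and has trace $2c$.
\end{proposition}
\begin{proof}
Put $\zeta_s=i(s^2-z)^{1/2}$, $s\geq0$, and note that
$\Im(\zeta_s)\geq\delta(1+s)$ for some $\delta=\delta(z)>0$. For $\nu\in\bbR$,
\begin{align}
g_z(\nu)&=\frac1\pi\int_0^\infty\frac{2\nu\,ds}{\nu^2-z+s^2}
=\frac1\pi\int_0^\infty\big[(\nu-\zeta_s)^{-1}+(\nu+\zeta_s)^{-1}\big]\,ds,\\
g_z'(\nu)&=-\frac1\pi\int_0^\infty
\big[(\nu-\zeta_s)^{-2}+(\nu+\zeta_s)^{-2}\big]\,ds.
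\end{align}
Both integrands are bounded by $2(1+|\nu|)\delta^{-2}(1+s)^{-2}$. By the
spectral theorem one may therefore substitute $A_\pm$ for $\nu$ when acting on
vectors in $W^{1,2}(\bbR)$. On this dense subspace,
\begin{equation}\label{split}
g_z(A_+)-g_z(A_-)=\Phi g_z'(A_-)
+\frac1\pi\int_0^\infty[E(\zeta_s)+E(-\zeta_s)]\,ds.
\end{equation}
By Lemma \ref{lE}, the integral converges in trace norm and has trace zero.
In particular, all terms are bounded and \eqref{split} holds on the whole
space.

To treat the remaining term, commute $A_--i$ through $\Phi$:
\begin{equation}
\Phi g_z'(A_-)=R_-(i)\,\Phi\,(A_--i)g_z'(A_-)-iR_-(i)\,\Phi'\,g_z'(A_-).
\end{equation}
Since $g_z'(\nu)=-z(\nu^2-z)^{-3/2}$, Lemma \ref{HS} applies to both summands.
The first has trace $c\int_\bbR g_z'(\nu)\,d\nu=2c$, and the second has trace
zero because $\int_\bbR\Phi'\,dx=0$.
\end{proof}

\section{The Left-Hand Side: The Pair $(\bsH_2,\bsH_1)$}\label{s4}

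For $w\in\bbC$ and $\lambda\in\bbC\backslash(-\infty,0]$ introduce
\begin{equation}
\bsT=\bsD_\bsA^{}+w,\quad \bsR_1=(\bsT^*\bsT+\lambda)^{-1},\quad
\bsR_2=(\bsT\bsT^*+\lambda)^{-1},\quad \bsQ=\bsR_1-\bsR_2.
\end{equation}
The arguments $(w,\lambda)$ are displayed only when needed. As in Subsection
\ref{ss2.1}, $\bsT^*\bsT$ and $\bsT\bsT^*$ have domain $W^{2,2}(\bbR^2)$, and
\begin{equation}\label{comm}
\bsT\bsT^*-\bsT^*\bsT=\bsH_2-\bsH_1=2\bsB'.
\end{equation}
Thus $\bsT^*\bsT+\lambda$ and $\bsT\bsT^*+\lambda$ are isomorphisms from
$W^{2,2}(\bbR^2)$ onto $L^2(\bbR^2)$ which depend polynomially on
$w,\ol w,\lambda$. Their inverses $\bsR_j$ are consequently smooth in
$(w,\lambda)$, and analytic in $\lambda$, in the norm of operators from
$L^2(\bbR^2)$ to $W^{2,2}(\bbR^2)$.

\subsection{The Limit $\lambda\to\infty$.}
We first show that the trace of $\bsQ$ exists and find its leading
asymptotics.

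\begin{lemma}\label{basic}
Assume Hypothesis \ref{h}. Then $\bsQ(w,\lambda)\in\cB_1$, and in trace norm
$\bsQ$ is smooth in $(w,\lambda)$ and analytic in $\lambda$. Moreover,
\begin{equation}\label{limit}
\lim_{\lambda\to+\infty}\lambda\tr(\bsQ(0,\lambda))=c.
\end{equation}
\end{lemma}
\begin{proof}
For $\mu>0$ put $\bsK_\mu=2(\bsH_0+\mu)^{-1}\bsB'(\bsH_0+\mu)^{-1}$. Since
$\int_{\bbR^2}(|p|^2+\mu)^{-2}\,dp=\pi/\mu$ and $\int_\bbR\theta'\,dt=1$,
Lemma \ref{HS} gives
\begin{equation}\label{K}
\|\mu\bsK_\mu\|_{\cB_1}\leq(2\pi)^{-1}\|\theta'\|_1\|\Phi\|_1,\qquad
\tr(\mu\bsK_\mu)=c.
\end{equation}
By \eqref{comm}, $\bsQ=2\bsR_1\bsB'\bsR_2$. In terms of the bounded operators
$\bsN_{j,\mu}=(\bsH_0+\mu)\bsR_j$, this reads
\begin{equation}\label{factor}
\bsQ(w,\lambda)=\bsN_{1,\mu}(w,\ol\lambda)^*\,\bsK_\mu\,
\bsN_{2,\mu}(w,\lambda).
\end{equation}
For $\mu=1$ the outer factors are norm smooth in $(w,\lambda)$ and analytic in
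$\lambda$, which proves the first assertion. Next take $w=0$ and
$\mu=\lambda\to+\infty$. By \eqref{Hj}, $\bsH_j-\bsH_0$ is a first-order
operator with bounded coefficients, so
$\|(\bsH_j-\bsH_0)(\bsH_0+\lambda)^{-1}\|=O(\lambda^{-1/2})$. Hence
\[
\bsN_{j,\lambda}(0,\lambda)
=\big[\bsI+(\bsH_j-\bsH_0)(\bsH_0+\lambda)^{-1}\big]^{-1}\longrightarrow\bsI
\]
in norm, and \eqref{limit} follows from \eqref{K} and \eqref{factor}.
\end{proof}

\subsection{The Differential Identity.}
Let $\lambda>0$ and consider the bounded operator $\bsS=\bsT\bsR_1$. If
$f\in\dom(\bsT)$, then $\bsT^*\bsT\bsR_1f=f-\lambda\bsR_1f$ lies in
$\dom(\bsT)$, and so $(\bsT\bsT^*+\lambda)\bsT\bsR_1f=\bsT f$. This
observation and its analog for $\bsT^*$ give the familiar relations
\begin{equation}\label{inter}
\bsR_2\bsT\subseteq\bsT\bsR_1=\bsS,\qquad
\bsR_1\bsT^*\subseteq\bsT^*\bsR_2=\bsS^*,
\end{equation}
and hence
\begin{equation}\label{SS}
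\bsS^*\bsS=\bsT^*\bsT\bsR_1^2=\bsR_1-\lambda\bsR_1^2,\qquad
\bsS\bsS^*=\bsT\bsT^*\bsR_2^2=\bsR_2-\lambda\bsR_2^2.
\end{equation}
We write $\partial_w=(\partial_\alpha-i\partial_\beta)/2$ for
$w=\alpha+i\beta$, so that $\partial_w\bsT=\bsI$ and $\partial_w\bsT^*=0$.

\begin{lemma}\label{key}
Assume Hypothesis \ref{h}. For all $w\in\bbC$ and $\lambda>0$,
\begin{equation}\label{identity}
\partial_\lambda^2\big[\lambda\tr(\bsQ)\big]=2\,\partial_w\tr(\bsQ\bsS).
\end{equation}
\end{lemma}
\begin{proof}
Both $\bsT^*\bsT$ and $\bsT\bsT^*$ have $w$-derivative $\bsT^*$. Therefore
$\partial_w\bsR_j=-\bsR_j\bsT^*\bsR_j$, as operators from $L^2(\bbR^2)$ to
$W^{2,2}(\bbR^2)$. Using \eqref{inter} one obtains
\begin{align}
\partial_w\bsQ&=-\bsR_1\bsT^*\bsQ-\bsQ\bsT^*\bsR_2=-\bsS^*\bsQ-\bsQ\bsS^*,
\label{dQ}\\
\partial_w\bsS&=\bsR_1-\bsT\bsR_1\bsT^*\bsR_1
=(\bsI-\bsT\bsT^*\bsR_2)\bsR_1=\lambda\bsR_2\bsR_1.
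\end{align}
Lemma \ref{basic} permits differentiation under the trace. Each resulting term
is a product of $\bsQ\in\cB_1$ with bounded operators, so its factors may be
permuted cyclically. With \eqref{SS} this gives
\begin{align}
\partial_w\tr(\bsQ\bsS)
&=-\tr\big(\bsQ(\bsS\bsS^*+\bsS^*\bsS-\lambda\bsR_2\bsR_1)\big)\notag\\
&=-\tr\big(\bsR_1\bsQ+\bsQ\bsR_2\big)
+\lambda\tr\big(\bsR_1^2\bsQ+\bsR_1\bsQ\bsR_2+\bsQ\bsR_2^2\big)\notag\\
&=-\tr\big(\bsR_1^2-\bsR_2^2\big)+\lambda\tr\big(\bsR_1^3-\bsR_2^3\big),
\end{align}
where the sums telescope because $\bsQ=\bsR_1-\bsR_2$. Since
$\partial_\lambda\bsR_j=-\bsR_j^2$, the last line equals
$\partial_\lambda\tr(\bsQ)+(\lambda/2)\partial_\lambda^2\tr(\bsQ)
=\frac12\partial_\lambda^2[\lambda\tr(\bsQ)]$.
\end{proof}

\begin{proposition}\label{pL}
Assume Hypothesis \ref{h}. For all $\lambda\in\bbC\backslash(-\infty,0]$,
\begin{equation}\label{const}
\lambda\tr\big((\bsH_1+\lambda)^{-1}-(\bsH_2+\lambda)^{-1}\big)=c.
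\end{equation}
\end{proposition}
\begin{proof}
Let $\lambda>0$. By \eqref{gauge}, the operator $\bsQ\bsS$ at any $w\in\bbC$
is unitarily equivalent to $\bsQ\bsS$ at $w=0$. The right-hand side of
\eqref{identity} therefore vanishes, and $\lambda\tr(\bsQ(0,\lambda))$ is an
affine function of $\lambda>0$. By \eqref{limit} it is the constant $c$.
Analyticity extends this to all $\lambda\in\bbC\backslash(-\infty,0]$.
\end{proof}

The next two remarks are not needed in the proofs.

\begin{remark}
The product form of $\bsB$ played no role in this section. Proposition
\ref{pL} holds for any bounded, Lipschitz, self-adjoint matrix function
$B(t,x)$ whose derivative $\partial_tB$ is integrable over $\bbR^2$, with $c$
replaced by $(2\pi)^{-1}\int_{\bbR^2}\tr_{\bbC^m}(\partial_tB)\,dt\,dx$.
\hfill$\diamond$
\end{remark}

\begin{remark}\label{rCP}
Put $F=\tr(\bsQ)$. Taking adjoints in \eqref{dQ} gives
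$\partial_{\ol w}F=-2\tr(\bsQ\bsS)$, so \eqref{identity} can be written as
\begin{equation}\label{PDE}
\partial_w\partial_{\ol w}F+\partial_\lambda^2(\lambda F)=0.
\end{equation}
For a bounded operator with trace class self-commutator, the theory of
Helton--Howe \cite{HH75} and Carey--Pincus \cite{CP77} represents the
corresponding $F$ as a multiple of the integral of $(|u+w|^2+\lambda)^{-2}$,
$u\in\bbC$, against the principal function. This kernel solves \eqref{PDE}.
Our $\bsD_\bsA^{}$ is unbounded and its self-commutator is a multiplication
operator, but Lemma \ref{key} shows that \eqref{PDE} can be obtained without
a principal function. \hfill$\diamond$
\end{remark}

\section{Proof of the Trace Formula and its Consequences}\label{s5}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{pR} gives \eqref{inclR} and shows that the middle term of
\eqref{PTF} equals $c/z$. Lemma \ref{basic} and Proposition \ref{pL}, with
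$w=0$ and $\lambda=-z$, give \eqref{inclL} and show that the first term of
\eqref{PTF} equals $c/z$ as well.
\end{proof}

\subsection{The Spectral Shift Functions.}
These are defined by two classical forms of Krein's theorem (see
\cite[Ch.~8]{Ya92}).

First, as $\bsH_1,\bsH_2\geq0$ satisfy \eqref{inclL}, there is a unique
function $\xi(\,\cdot\,;\bsH_2,\bsH_1)$ in
$L^1(\bbR;(1+\lambda^2)^{-1}d\lambda)$ which vanishes on $(-\infty,0)$ and
obeys
\begin{equation}\label{KH}
\tr\big((\bsH_2-z)^{-1}-(\bsH_1-z)^{-1}\big)
=-\int_0^\infty\frac{\xi(\lambda;\bsH_2,\bsH_1)\,d\lambda}{(\lambda-z)^2},
\quad z\in\bbC\backslash[0,\infty).
\end{equation}
Second, let $g=g_{-1}$. By \eqref{inclR}, $g(A_\pm)$ are self-adjoint
contractions with trace class difference. Hence there is a unique
$\eta\in L^1((-1,1))$ such that for all $f\in C_0^\infty(\bbR)$ the operator
$f(g(A_+))-f(g(A_-))$ is trace class and
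\begin{equation}\label{KA}
\tr\big(f(g(A_+))-f(g(A_-))\big)=\int_{-1}^1\eta(s)f'(s)\,ds.
\end{equation}
As in \cite[Sect.~5]{CGGLPSZ16}, one sets $\xi(\nu;A_+,A_-)=\eta(g(\nu))$,
$\nu\in\bbR$.

\begin{proof}[Proof of Theorem \ref{main2}]
Since $-\int_0^\infty(\lambda-z)^{-2}\,d\lambda=1/z$, comparison of
\eqref{PTF} with \eqref{KH} yields $\xi(\lambda;\bsH_2,\bsH_1)=c$ for
a.e.~$\lambda>0$.

Next, let $h$ be a function with $h'\in C_0^\infty(\bbR)$. Then
$h\circ g^{-1}$ is smooth on $(-1,1)$ and constant near either endpoint, so it
extends to some $f\in C_0^\infty(\bbR)$. Thus \eqref{KA} becomes
\[
\tr(h(A_+)-h(A_-))=\int_\bbR\xi(\nu;A_+,A_-)h'(\nu)\,d\nu.
\]
By \eqref{gauge}, the left-hand side does not change if $h$ is replaced by
$h(\,\cdot\,+\alpha)$, $\alpha\in\bbR$. Hence $\xi(\,\cdot\,;A_+,A_-)$ is
translation invariant as a distribution, and so equals a constant $c_1$ a.e.
Finally, choose $f$ in \eqref{KA} with $f(s)=s$ on $[-1,1]$. By Proposition
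\ref{pR}, $2c_1=\tr(g(A_+)-g(A_-))=2c$.
\end{proof}

\subsection{The Witten Index.}
The resolvent regularized Witten index $W_r(\bsD_\bsA^{})$ is by definition
the limit of the left-hand side of \eqref{const} as $\lambda\downarrow0$
(cf.\ \cite{BGGSS87}, \cite{GS88}). Proposition \ref{pL} and Theorem
\ref{main2} thus contain the index formula of \cite[Sect.~7]{CGGLPSZ16}.

\begin{corollary}
Under Hypothesis \ref{h}, the index $W_r(\bsD_\bsA^{})$ exists. With the
constant representatives of the spectral shift functions from Theorem
\ref{main2},
\begin{equation}
W_r(\bsD_\bsA^{})=\xi(0_+;\bsH_2,\bsH_1)=\xi(0;A_+,A_-)
=\frac{1}{2\pi}\int_\bbR\tr_{\bbC^m}(\Phi(x))\,dx.
\end{equation}
\end{corollary}

\end{document}
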